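\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\OPT}{\mathsf{OPT}}
\DeclareMathOperator{\bpe}{\mathsf{BPE}}
\DeclareMathOperator{\mc}{\mathsf{mc}}
\newcommand{\sep}{\,|\,}

\title{A Short Proof that Optimal Pair Encoding is APX-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Byte-Pair Encoding (BPE) shortens a text by greedily merging pairs of adjacent symbols. Kozma and Voderholzer proved that finding the best $k$ merges is APX-complete, both when a merge must replace all occurrences of its pair and when it may skip some.

We give a much shorter proof. List the two-edge walks of a graph, separated by unique symbols, and allow two merges per edge. The optimal saving is then exactly the number of walks plus the size of a maximum cut. One counting argument shows this for both versions of the problem. We also give short proofs of their bounds $1/3$ and $(1-e^{-2})/2$ on the approximation ratio of BPE. The first of these places the two problems in APX.
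\end{abstract}

\section{Introduction}\label{sec1}

Language models read text as a sequence of \emph{tokens}, and their token dictionaries are often built by Byte-Pair Encoding (BPE)~\cite{Gage,Sennrich}. This heuristic picks a most frequent pair of adjacent symbols, replaces it by a new symbol, and repeats until a budget of $k$ merges is spent. Zouhar et al.~\cite{Zouhar} asked whether it is hard to choose the $k$ merges that shorten the text the most. Kozma and Voderholzer~\cite{KV} showed that this task is APX-complete: it can be approximated within a constant factor, but has no approximation scheme unless $\mathrm{P}=\mathrm{NP}$.

In this paper we reprove their theorem by a reduction that has one kind of gadget, used once for each two-edge walk of a graph. We first describe the existing proofs and fix the definitions.

\paragraph{Related work.}
The proof in~\cite{KV} starts from maximum cut and uses edge, vertex and padding gadgets. Most of its work goes into transforming an arbitrary merge sequence into one of a prescribed form. This takes a classification of unwanted merges, a charging argument for the effect of deleting a merge, and a second transformation for partial merges.

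Whittington, Bachmann and Pimentel~\cite{WBP} independently proved NP-completeness for collections of strings, starting from Max-2-SAT. Lim et al.~\cite{Lim} gave a short reduction from vertex cover for a model in which tokens are picked from a given list, without merges. Later work obtains hardness over binary and unary alphabets~\cite{Kastreva,Ion,BXBhard}, which we do not consider.

The simplest earlier hardness argument for merges that we know is that of Baliga, Xie and Byju~\cite[\S\,3]{BXBhard}. It is stated for compressed length, and also rules out an approximation scheme for the saving. It uses a vertex cover gadget in the style of Charikar et al.~\cite{Charikar}, with three kinds of words. Its steps are a translation of merges into grammars, a lemma on separators in parse trees, a computation of the smallest grammar of the gadget, and a six-phase schedule of full merges.

In a separate paper~\cite{BXBtight}, the same authors prove that the worst-case ratio of BPE is exactly $(1-e^{-2})/2$. We do not use or reprove this sharper guarantee.

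\paragraph{Problem definition.}
A \emph{pair} is a string of length two. A \emph{partial merge} $xy\to z$, where $z$ is a fresh symbol, replaces some non-overlapping occurrences of the pair $xy$ (possibly none) by $z$. A \emph{full merge} scans the string from left to right and replaces every occurrence it can. The \emph{utility} of a merge, or of a sequence of merges, is the number of replacements made. This equals the decrease in length.

Given a string $s$ and an integer $k$, the \textbf{optimal pair encoding (OPE) problem} asks for $k$ successive partial merges of maximum utility. The \textbf{optimal merge sequence (OMS) problem} asks the same for full merges. As in~\cite{KV}, the alphabet is part of the input, and the two optima are written $\OPT(s,k)$ and $\OPT^m(s,k)$. Every full merge is a partial merge, so $\OPT^m(s,k)\le\OPT(s,k)$. We may assume $k\le|s|$.

Undoing the merges turns each symbol into a string of input symbols, its \emph{expansion}. The following is immediate.
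\begin{itemize}
\item[$(*)$] The replacements made by one merge $xy\to z$ correspond to non-overlapping occurrences in $s$ of a single string, the expansion of $z$.
\end{itemize}
In our constructions, every occurrence of the \emph{separator} $|$ is a different symbol.

\paragraph{Byte-pair encoding (BPE).}
BPE performs $k$ full merges, each of maximum utility on the current string. Ties may be broken in any way. Its total utility is denoted $\bpe(s,k)$.

\paragraph{Our results.}
Our main contribution is a new proof of the hardness part of the following theorem, given in \S\,\ref{sec2}.

\begin{theorem}[{\cite[Theorem 1]{KV}}]\label{thm1}
Both OMS and OPE are APX-complete.
\end{theorem}

The proof is short for two reasons. No substring of length three repeats in our instance, so all merges except the intended ones have utility at most $1$. Moreover, we need not rule these other merges out, because they are what measures the cut. We can therefore read a cut off \emph{any} merge sequence, without modifying the sequence or looking at its order. The only outside result needed is the APX-hardness of maximum cut in graphs of degree at most three, which is also the starting point of~\cite{KV}.

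Two ingredients are borrowed. Unique separators are a standard device~\cite{Charikar,KV}. The relation between directed cuts and sets of arcs with no two consecutive is classical; see Chv\'atal and Ebenegger~\cite{CE}.

Membership in APX follows from the lower bound in the next theorem, which we prove in \S\,\ref{sec3}.

\begin{theorem}[{\cite[Theorem 2]{KV}}]\label{thm2}
For both OMS and OPE, the worst-case approximation ratio of BPE is at least $1/3$ and at most $(1-e^{-2})/2<0.4324$.
\end{theorem}

For Theorem~\ref{thm2} we claim only a shorter presentation of known ideas. The proof of Theorem~\ref{thm1} consists of \S\,\ref{sec2} and \S\,\ref{sec32}.

\section{Hardness of approximation}\label{sec2}

Let $\mc(G)$ be the largest number of edges in a cut $(S,V\setminus S)$ of a simple undirected graph $G=(V,E)$. Finding a maximum cut is APX-hard even if all degrees are at most three~\cite{AK}.

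Let $G$ have $m\ge1$ edges, and use its vertices as symbols. An \emph{arc} is a pair $uv$ with $\{u,v\}\in E$, so there are $2m$ arcs. A \emph{block} is a string $uvw$ such that $uv$ and $vw$ are both arcs; we allow $w=u$. The number of blocks is $N=\sum_v\deg(v)^2\ge 2m$. The instance lists every block once, in any order:
\[
s=\prod_{\text{blocks }uvw}\bigl(uvw\sep\bigr),\qquad k=2m .
\]
An arc $uv$ \emph{leaves} a set $S\subseteq V$ if $u\in S$ and $v\notin S$. The size of the cut $(S,V\setminus S)$ is the number of arcs leaving $S$. Figure~\ref{fig1} gives an example.

\begin{figure}[ht]
\[
\mathtt{121\sep123\sep212\sep232\sep321\sep323\sep}
\quad\longrightarrow\quad
\mathtt{X1\sep X3\sep 2X\sep 2Y\sep Y1\sep Y3\sep}
\]
\caption{The instance for the path with edges $\{1,2\}$ and $\{2,3\}$, where $N=6$ and $k=4$. The arcs $\mathtt{21}$ and $\mathtt{23}$ leave $S=\{2\}$. Merging the other two, $\mathtt{12\to X}$ and $\mathtt{32\to Y}$, shortens every block. The two unused merges bring the utility to $6+2$.}\label{fig1}
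\end{figure}

\begin{lemma}\label{lem:cut}
$\OPT^m(s,k)=\OPT(s,k)=N+\mc(G)$. Moreover, from any $k$ partial merges of utility $U$ one can compute in polynomial time a cut of size at least $U-N$.
\end{lemma}

\begin{proof}
\emph{From a cut to full merges.} Suppose that $c$ arcs leave $S$. Fully merge the other $2m-c$ arcs, in any order. The two arcs of a block $uvw$ cannot both leave $S$, since $v$ would be both outside and inside $S$. So every block receives a replacement. It receives only one, as it contains no arc afterwards. These merges thus have utility $N$ and leave $3N>c$ symbols. Spend each of the remaining $c$ merges on the first pair of the current string. The total utility is at least $N+c$.

\medskip
\emph{From partial merges to a cut.} Let $A$ be the set of arcs that are not the pair of any of the $k$ merges, and put
\[
S=\{u : uv\in A\text{ for some }v\}.
\]
Let $c$ be the number of arcs leaving $S$, and let $b$ be the number of blocks with both arcs in $A$.
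\begin{enumerate}
\item \emph{The merges of arcs have total utility at most $N-b$.} They make at most one replacement in each block, and none in the $b$ blocks just counted.
\item \emph{The other merges have total utility at most $|A|$.} At least $2m-|A|$ of the $2m$ merges are merges of arcs, so there are at most $|A|$ others. A substring of $s$ of length at least two is an arc, or is a whole block, or contains a separator. In the last two cases it occurs only once. By $(*)$, each of the other merges therefore has utility at most $1$.
\item \emph{We have $|A|\le b+c$.} Let $uv\in A$, so $u\in S$. If $v\notin S$, then $uv$ is one of the $c$ arcs leaving $S$. If $v\in S$, then $vw\in A$ for some $w$, and $uv$ is the first arc of one of the $b$ blocks.
\end{enumerate}
Together these give $U\le N-b+|A|\le N+c$.

The two directions show that $N+\mc(G)\le\OPT^m(s,k)\le\OPT(s,k)\le N+\mc(G)$.
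\end{proof}

Now let all degrees be at most three. Then $N\le 6m$, and every graph has a cut with at least half of its edges, so $N\le12\mc(G)$. By Lemma~\ref{lem:cut}, the optimum of either problem, and the size $c$ of the cut computed from a solution of utility $U$, satisfy
\[
\OPT(s,k)\le 13\mc(G),\qquad \mc(G)-c\le\OPT(s,k)-U .
\]
These are the two conditions of an L-reduction~\cite{PY}, with constants $13$ and $1$. Hence OMS and OPE are APX-hard.

\medskip
We add three remarks, none of which is needed for Theorem~\ref{thm1}. The first two cover the variants mentioned in~\cite{KV}.

First, minimizing the compressed length is APX-hard too. Its optimum is $3N-\mc(G)\le35\mc(G)$, and the additive error of a solution is the same for both objectives.

Second, hardness persists if only input symbols may be merged. Put two separators after each block, and spend the last $c$ merges on such pairs of separators. The rest of the proof is unchanged.

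Third, the same string gives the large-alphabet result of~\cite[\S\,3]{BXBhard}. With $r\ge0$ extra merges, the count above reads $U\le N+r+c$. For a target $c_0$ with $m/2\le c_0\le m$, take $r=3N-1-c_0$. The optimal compressed length is then $\max\{1,\,1+c_0-\mc(G)\}$. For some $\varepsilon>0$ it is NP-hard to distinguish $\mc(G)\ge c_0$ from $\mc(G)\le(1-\varepsilon)c_0$ in graphs of degree at most three~\cite{BK}. As $|s|\le24m$, approximating the compressed length within a factor $\varepsilon|s|/48$ is NP-hard.

\section{Approximation ratio of Byte-Pair Encoding}\label{sec3}

We now prove Theorem~\ref{thm2}. Since $\OPT^m\le\OPT$, it suffices to prove the upper bound for OMS and the lower bound for OPE.

\subsection{Upper bound}\label{sec31}

We use the four-symbol blocks and cyclic shifts of~\cite{KV}, with multiplicities that decay geometrically, as they do in~\cite{BXBtight}. One kind of block suffices.

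Let $t\ge16$, $n=t^2$ and $q=1-1/t$. For $0\le d<n$, let $w_d=t^{n-1}q^d$, which is an integer. With symbols $p_1,\dots,p_t$ and $a_i,b_i$ for $i\in\mathbb{Z}_n$, set
\[
s=\prod_{d=0}^{n-1}\ \prod_{i\in\mathbb{Z}_n}\ \prod_{\ell=1}^{t}\bigl(p_\ell\,a_i\,b_{i+d}\,p_\ell\sep\bigr)^{w_d},\qquad k=2tn .
\]
We call $d$ the \emph{level} of such a block and of its \emph{middle pair} $a_ib_{i+d}$. The $k$ pairs $p_\ell a_i$ and $b_ip_\ell$ are the \emph{side pairs}. Merging them saves two symbols in every block, so $\OPT^m(s,k)\ge 2tn\sum_{d<n}w_d$.

We claim that BPE merges only middle pairs, level by level. Suppose that so far it has merged exactly the middle pairs of the levels below some $d<2t$, and some but not all (possibly none) of level $d$. Each remaining middle pair of level $d$ occurs $tw_d$ times. Every other pair is strictly less frequent:
\begin{itemize}
\item A middle pair of level $j>d$ occurs $tw_j<tw_d$ times.
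\item A side pair survives only in untouched blocks, so it occurs at most $\sum_{j=d}^{n-1}w_j<w_d/(1-q)=tw_d$ times.
\item A pair with a separator or a new symbol occurs at most $w_0$ times. We have $w_0<tw_d$, because $q^d>q^{2t}\ge1/16\ge 1/t$.
\end{itemize}
This proves the claim, for any tie-breaking. Each level has $n$ middle pairs, so the budget runs out after level $2t-1$, and $\bpe(s,k)=tn\sum_{d<2t}w_d$. Therefore
\[
\frac{\bpe(s,k)}{\OPT^m(s,k)}\le\frac{1-q^{2t}}{2\,(1-q^{t^2})}\longrightarrow\frac{1-e^{-2}}{2}\qquad(t\to\infty).
\]

\subsection{Lower bound}\label{sec32}

This is the packing argument of~\cite{KV}, with an induction in place of its invariants. A \emph{$k$-packing} of a string consists of $k$ possibly empty sets. Each set contains non-overlapping occurrences of a single pair, and no occurrence lies in two sets. The \emph{size} of the packing is its total number of occurrences.

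\begin{lemma}\label{lem:pack}
Every string $s$ has a $k$-packing of size $\OPT(s,k)$.
\end{lemma}

\begin{proof}
Fix an optimal sequence of partial merges. Each replacement joins two adjacent substrings of $s$. If it is made by the $i$-th merge, put the occurrence that straddles the joint into the $i$-th set. No joint is closed twice, so the sets are disjoint. By $(*)$, the members of one set lie at the same offset in non-overlapping copies of one string.
\end{proof}

\begin{lemma}\label{lem:bpe}
Every $k$-packing of a string $s$ has size at most $3\bpe(s,k)$.
\end{lemma}

\begin{proof}
We use induction on $k$; the cases $k=0$ and $|s|\le1$ are trivial. Let the first step of BPE replace $g$ occurrences of $xy$, producing $s'$. A full merge replaces as many non-overlapping occurrences of its pair as possible, so by the greedy choice each set of the packing has at most $g$ members.

Discard every member that shares a position with a replaced occurrence. Each replacement accounts for at most three: itself and its two neighbors. All other members survive intact in $s'$.

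If the packing contained an occurrence of $xy$, then its set is now empty, because $s'$ contains no $xy$. Drop that set. Otherwise no replaced occurrence was in the packing, so at most $2g$ members were discarded. In this case drop any one set, losing at most $g$ more.

Either way we have lost at most $3g$ members and are left with a $(k-1)$-packing of $s'$. So the original size is at most $3g+3\bpe(s',k-1)=3\bpe(s,k)$.
\end{proof}

The two lemmas give $\bpe(s,k)\ge\OPT(s,k)/3$, which finishes the proof of Theorem~\ref{thm2}. BPE runs in polynomial time and its output is feasible for both problems, so both are in APX. With \S\,\ref{sec2}, this proves Theorem~\ref{thm1}.

\section{Conclusion and open questions}\label{sec4}

OMS and OPE are APX-hard already on a list of distinct three-symbol words with unique separators. The word length cannot be lowered: for words of length two, merging the most frequent words first is optimal.

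Our reduction excludes only ratios close to $1$, whereas OPE has a $1/2$-approximation~\cite{KV}. It would be interesting to know whether walks with more edges give a substantially larger gap, and what the best polynomial-time ratio is for each of the two problems.

\end{document}
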